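# Polynomial inapproximability of minimum rectilinear polygons with a given angle sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans, Fleszar, Kindermann, Saeedi, Shin and Wolff proved that it is NP-hard to minimize the bounding-box area, the area, or the perimeter of a simple grid polygon with a given sequence of $n$ left and right turns. They left approximability open, even for orthogonal compaction of arbitrary planar graphs. We prove that, for every $\varepsilon>0$, it is NP-hard to approximate the bounding-box area within $n^{1/2-\varepsilon}$, and the area or the perimeter within $n^{1/4-\varepsilon}$. We also give $O(\sqrt n)$-approximation algorithms for the bounding-box area and the perimeter. The exponent $1/2$ for the bounding box is therefore optimal unless P = NP.

## 1. Introduction

An *angle sequence* is a word $S\in\{\mathtt L,\mathtt R\}^n$ with four more $\mathtt L$'s than $\mathtt R$'s. A *realization* of $S$ is a simple rectilinear polygon with integer vertices whose turns, in counterclockwise order, spell $S$. We want a realization that minimizes its bounding-box area, its area, or its perimeter. The first and third objectives are special cases, for a cycle, of *planar orthogonal compaction*: drawing a planar graph of prescribed orthogonal shape with minimum bounding-box area or minimum total edge length.

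### Previous results

Patrignani [8] proved that planar orthogonal compaction is NP-hard. Evans et al. [5] proved NP-hardness for polygons under all three objectives. They report that an earlier claim of APX-hardness for planar graphs was withdrawn, and they ask whether these problems are APX-hard or admit approximation schemes.

In December 2025, Jilg [6] recorded that neither APX-hardness nor a constant-factor approximation was known for orthogonal compaction, and showed that classical heuristics can perform arbitrarily poorly. Didimo et al. [3] gave exact parameterized algorithms.

Bannister, Eppstein and Simons [1] proved polynomial inapproximability in different models, in which compaction may create crossings. Their factors are $n^{1/3-\varepsilon}$ when vertices move independently and $n^{1/2-\varepsilon}$ when rows move together. These results do not apply to crossing-free drawings.

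To my knowledge, the best previous approximation ratio for polygons is the trivial $O(n)$: all three optima are $\Omega(n)$, and any realization can be compressed into an $n\times n$ grid.

### New results

**Theorem 1.** For every fixed $\varepsilon>0$, given an angle sequence of length $n$, it is NP-hard to approximate

1. the minimum bounding-box area within a factor $n^{1/2-\varepsilon}$;
2. the minimum area within a factor $n^{1/4-\varepsilon}$;
3. the minimum perimeter within a factor $n^{1/4-\varepsilon}$.

Statements 1 and 3 also hold for open polylines, with length in place of perimeter.

In particular, unless P = NP, planar orthogonal compaction has no approximation scheme and no constant-factor approximation, even on cycles. This answers the question of [5].

**Theorem 2.** Given an angle sequence of length $n$, one can compute in polynomial time a realization whose bounding-box area is at most $30\sqrt n$ times the optimum, and a realization whose perimeter is $O(\sqrt n)$ times the optimum.

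### Outline

We turn a formula into $N$ short regular expressions. Either they all match a common word, or every word matches very few of them. Each expression becomes one layer of a path. A mandatory letter becomes a long staircase. An optional letter becomes a zigzag, which can either lie flat or follow a staircase.

A common word lets all layers run in parallel in area about $N^2$. Conversely, in any drawing of area much less than $N^3$, a few vertical segments meet all the staircases. Euler's formula then shows that the layers spell only a few different words as they cross these segments.

Zigzags and spirals as gadgets, and the use of a spiral to convert a large bounding box into a large perimeter, come from [5]. Intersection problems for simple regular expressions were studied by Martens, Neven and Schwentick [7]. We prove the gap version that we need directly.

## 2. Edge labels

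A *grid path* is a simple rectilinear polyline with integer vertices that turns at every inner vertex. Its *turn word* lists these turns. A *curve* is a grid path, or a simple rectilinear grid polygon with a chosen first edge.

Give the first edge of a curve the *label* $0$. Label the other edges in order, adding $1$ at a left turn and subtracting $1$ at a right turn. If the first edge points east, then an edge points east exactly when its label is divisible by $4$.

A *test line* is a line $x=c$ or $y=c$ with $c\in\mathbb Z+\frac12$. The length of a curve is its total number of crossings with test lines. A curve of width $w$ and height $h$ is crossed by exactly $w+h$ test lines.

**Lemma 3.** Let $\Gamma$ be a curve.

(a) Edges crossed consecutively by a test line have labels differing by at most $6$.

(b) Let test lines $\ell_1,\ell_2$ cross $\Gamma$ exactly $c_1,c_2$ times. An edge crossed by $\ell_1$ and an edge crossed by $\ell_2$ have labels differing by at most $6(c_1+c_2)$.

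(c) If $\Gamma$ has height $h$, any two labels differ by at most $12h+14$.

(d) Suppose two subpaths each have width plus height at least $\sigma$, and every label on one differs from every label on the other by at least $\Delta$. Then $\Gamma$ has length at least $\Delta\sigma/12$.

*Proof.* Suppose interior points of two edges are joined by a simple rectilinear arc with $b$ bends that is otherwise disjoint from $\Gamma$. This arc and the part of $\Gamma$ from the earlier point to the later one form a simple closed curve. Its signed number of turns is $\pm4$. The arc and its two junctions contribute $b+2$ turns, so the two labels differ by at most $b+6$. Taking $b=0$ proves (a).

For (b), the case $\ell_1=\ell_2$ follows from (a). Otherwise, take an outermost crossing on each line, and the ray from it along the line that does not meet $\Gamma$ again. If the rays meet, they give an arc with one bend. If they do not, follow them to a large rectangle around $\Gamma$ and join them along its boundary, using at most four bends in total. The labels in (b) thus differ by at most $6(c_1-1)+10+6(c_2-1)$.

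For (c), a vertical test line has at most $h+1$ crossings. By (b), labels of horizontal edges differ by at most $12(h+1)$. Unless $\Gamma$ is a single edge, every label is within $1$ of the label of a horizontal edge.

For (d), part (b) shows that the two subpaths cannot both be crossed by test lines having fewer than $\Delta/12$ crossings with $\Gamma$. Hence at least $\sigma$ test lines each have at least $\Delta/12$ crossings. ∎

## 3. A gap problem for patterns

A *token* is $a^+$ (mandatory) or $a^*$ (optional), where $a$ is a letter. A *pattern* is a sequence of tokens.

A word *matches* a pattern if it arises by replacing each $a^+$ by one or more copies of $a$, and each $a^*$ by zero or more copies. It is a *selection* of the pattern if this can be done with at most one copy per token.

**Lemma 4.** Fix an integer $r\ge1$. From a 3-CNF formula $\varphi$ one can compute in polynomial time an odd integer $q>10^{12}$ and $N=q^r$ patterns $\pi_1,\dots,\pi_N$ over $\{1,\dots,q\}$ with the following properties.

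* Each pattern has at most $q$ tokens, begins with $1^+$, ends with $2^+$, and has no other occurrence of the letters $1,2$.
* If $\varphi$ is satisfiable, the patterns have a common selection.
* If $\varphi$ is unsatisfiable, every word matches $\pi_i$ for fewer than $q$ indices $i$.

*Proof.* **Base patterns.** Let $\varphi$ have variables $x_1,\dots,x_\nu$ and $m\ge1$ clauses. We may assume that no clause contains both a variable and its negation. Use letters $s_0,\dots,s_\nu,c_1,\dots,c_m$. Let $P_v$ be the concatenation of the tokens $c_j^*$ over the clauses $j$ containing $x_v$. Define $Q_v$ likewise for $\neg x_v$. Put
$$
\begin{aligned}
\beta_0&=s_0^+\,P_1Q_1\,s_1^+\cdots P_\nu Q_\nu\,s_\nu^+,\\
\beta_{m+1}&=s_0^+\,Q_1P_1\,s_1^+\cdots Q_\nu P_\nu\,s_\nu^+,\\
\beta_j&=\beta'\,c_j^+\,\beta'\qquad(1\le j\le m),
\end{aligned}
$$
where $\beta'$ is $\beta_0$ with every token made optional.

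Given a satisfying assignment, keep the letters $s_v$, all letters of $P_v$ for true $x_v$, and all letters of $Q_v$ for false $x_v$. The resulting word is a selection of $\beta_0$ and of $\beta_{m+1}$, and it contains every $c_j$. Splitting it at an occurrence of $c_j$ shows that it is also a selection of $\beta_j$.

Conversely, suppose a word matches all the base patterns. Its part between the run of $s_{v-1}$ and the run of $s_v$ matches both $P_vQ_v$ and $Q_vP_v$. Since $P_v$ and $Q_v$ have no common letter, this part cannot use letters from both. Set $x_v$ true exactly when it uses a letter of $P_v$. Every $c_j$ occurs in the word, so every clause is satisfied.

**Amplification.** We combine polynomial evaluation with the standard affine hash functions of Carter and Wegman [2]. Let $M=m+2$. Let $b$ be the maximum of $M$, the number of letters, and the numbers of tokens in the base patterns. Put $k=3b^2\ge27$. Choose a prime $p$ with $2rk^2<p\le4rk^2$, and put $q=p^4$. Then $q$ is odd and exceeds $10^{12}$.

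Index the new patterns by the $N=p^{4r}$ polynomials $f\in\mathbb F_p[x]$ of degree less than $4r$. For each triple $\tau=(z,y_1,y_0)\in\mathbb F_p^3$, take a separate copy of the base alphabet and define
$$h_\tau(f)=\big((y_1f(z)+y_0)\bmod p\big)\bmod M.$$
The pattern of $f$ consists of $1^+$, one block for each $\tau$ in a fixed order, and $2^+$. The block for $\tau$ is $\beta_{h_\tau(f)}$ written in the alphabet of $\tau$. The numbers of letters and tokens are at most $p^3b+2\le q$. A common selection of the base patterns, repeated in every block, gives a common selection of the new patterns.

Now suppose a word $u$ matches the patterns of $k$ distinct polynomials. Since $\binom k2(4r-1)<p$, there is a $z$ at which these polynomials take distinct values. Choose $y_1,y_0$ uniformly and independently. The $k$ values $h_\tau(f)$ are pairwise independent, and each takes any given value in $\{0,\dots,M-1\}$ with probability at least $\lfloor p/M\rfloor/p\ge1/(2M)$.

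By Chebyshev's inequality, a given value is missed with probability at most $2M/k$. As $2M^2/k<1$, there is a $\tau$ for which all $M$ values occur. The restriction of $u$ to the alphabet of this $\tau$ matches all base patterns, so $\varphi$ is satisfiable. Since $k<q$, the lemma follows. ∎

## 4. The reduction

Fix $r\ge9$, and take $q$, $N$ and $\pi_1,\dots,\pi_N$ from Lemma 4. Note that $N$ is odd. Define the *tent word*, the *zigzag word*, and the *wrap* of a word $V$ by
$$T=(\mathtt{LR})^N(\mathtt{RL})^N,\qquad Z=(\mathtt{LRRL})^{2N},\qquad \omega(V)=\mathtt L^4\,V\,\mathtt R^5\mathtt L.$$
Wrapping adds ten turns, preserves the net turn, and raises the labels within $V$ by $4$.

Obtain $Y_i$ from $\pi_i$ by the substitutions
$$a^+\mapsto\omega^{3a}(T),\qquad a^*\mapsto\omega^{3a}(Z).$$
Let $\overline V$ be $V$ reversed, with $\mathtt L$ and $\mathtt R$ exchanged. This is the turn word of the same path traversed backwards. Put
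$$X=Y_1\,\mathtt{LL}\,\overline{Y_2}\,\mathtt{RR}\,Y_3\,\mathtt{LL}\,\overline{Y_4}\,\mathtt{RR}\cdots Y_N\,\mathtt{RL},
\qquad S=X\,\omega^N(X)\,\mathtt L^4.$$

The word $X$ has net turn zero, so $S$ is an angle sequence. It is computable in polynomial time. Since $|X|\le N\big(q(8N+30q)+2\big)\le10qN^2$, we have
$$n=|S|\le q^2N^2=q^{2r+2}.\tag{1}$$

**Proposition 5.** If $\varphi$ is satisfiable, $S$ has a realization whose bounding-box area, area and perimeter are all at most $q^6N^2$.

**Proposition 6.** If $\varphi$ is unsatisfiable, every grid path with turn word $X$ has bounding-box area at least $N^3/q^{14}$.

We prove these in Sections 5 and 6.

*Proof of Theorem 1.* Suppose $\varphi$ is unsatisfiable, and consider any realization of $S$. It contains two subpaths with turn word $X$. By Proposition 6, its bounding-box area is at least $N^3/q^{14}$. Also, each of the two subpaths has width plus height at least $2N^{3/2}/q^7$.

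The labels on the first subpath lie in $[-1,12q+3]$, and those on the second lie in this interval shifted by $4N$. Lemma 3(d), with $\Delta=3N$, shows that the perimeter is at least $N^{5/2}/(2q^7)$. By Pick's formula, the area is at least half the perimeter minus $1$. So area and perimeter are both at least $N^{5/2}/q^8$.

Comparing with Proposition 5 gives a gap of $q^{r-20}$ for the bounding box, and a gap of $q^{r/2-14}$ for area and perimeter. We may assume $\varepsilon<1/4$. Choose the constant $r$ so large that
$$\frac{r-20}{2r+2}>\frac12-\varepsilon\qquad\text{and}\qquad\frac{r/2-14}{2r+2}>\frac14-\varepsilon.$$
By (1), the gaps exceed $n^{1/2-\varepsilon}$ and $n^{1/4-\varepsilon}$, respectively. An approximation within these factors would therefore decide 3-SAT.

For open polylines, omit the final $\mathtt L^4$. The bounds on bounding-box area and length are unchanged. ∎

## 5. Satisfiable formulas: proof of Proposition 5

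A *detour of size $w\times h$* is a grid path in $[0,w]\times[0,h]$ from $(0,0)$ to $(w,0)$ that meets the lines $x=0$ and $x=w$ only at its endpoints. Its first and last edges point east. Placing detours end to end concatenates their turn words. A unit segment is a detour for the empty word.

**Wrapping.** Given a detour of size $w\times h$ for $V$, prepend the path
$$(-3,-2),\ (w+2,-2),\ (w+2,h+1),\ (-1,h+1),\ (-1,0),\ (0,0)$$
and append the path
$$
\begin{gathered}
(w,0),\ (w+1,0),\ (w+1,-1),\ (-2,-1),\ (-2,h+2),\\
(w+3,h+2),\ (w+3,-2),\ (w+4,-2).
\end{gathered}
$$
After translation, this is a detour of size $(w+7)\times(h+4)$ for $\omega(V)$.

**Tents and zigzags.** We use three detours of width $4N+1$.

* The *flat* drawing of $Z$ has unit edges and height $1$.
* The *raised* drawing of $T$ has unit vertical edges at $x=1,3,\dots,4N-1$.
* The *raised* drawing of $Z$ has vertical edges at $x=1,2,\dots,4N$. Their displacements are $(+2,-1)$ repeated $N$ times, followed by $(+1,-2)$ repeated $N$ times.

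Both raised drawings have height at most $N+1$. Both stay within vertical distance $2$ of the graph of $x\mapsto\frac12\min(x,4N+1-x)$. Hence two raised drawings are disjoint when one is shifted vertically by at least $5$.

**A common backbone.** Let $u_1\cdots u_g$ be a common selection of the patterns, so $g\le q$. The last token of each pattern is mandatory. We can therefore write
$$Y_i=V_{i,1}\,\omega^{3u_1}(K_{i,1})\cdots V_{i,g}\,\omega^{3u_g}(K_{i,g}),$$
where $K_{i,j}\in\{T,Z\}$, and $V_{i,j}$ is a possibly empty concatenation of wrapped zigzags coming from unused tokens. Using flat drawings, $V_{i,j}$ has a detour of width at most $q(4N+1+21q)\le5qN$ and height at most $12q+1$.

Form a detour $B$ by concatenating, for $j=1,\dots,g$, a unit segment and a second unit segment wrapped $3u_j$ times. Mark these $2g$ unit segments. They all point east, as do all edges of $B$ on the $x$-axis. The width of $B$ is at most $22q^2$, and its height is at most $12q$.

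Put $\delta=13q$ and $\Lambda=8N\delta=104qN$, and scale $B$ by $\Lambda$. For $i=1,\dots,N$, let $B_i$ be the parallel copy obtained by moving each edge a distance $(i-1)\delta$ to its left, and extending or shortening edges to meet at the corners.

All offsets are less than $\Lambda/8$. Edge lengths and $L_\infty$-distances between nonadjacent edges of the scaled path are at least $\Lambda$. So the $B_i$ are pairwise disjoint grid paths with the same turn word as $B$. They lie in the half-plane $y\ge0$.

**Inserting the tokens.** Consider a scaled marked segment, in local coordinates $[0,\Lambda]\times\{0\}$. Its *window* is $[\Lambda/4,3\Lambda/4]\times[0,\Lambda/2]$. The windows are pairwise disjoint. The path $B_i$ meets each window in exactly one horizontal segment, at local height $(i-1)\delta$.

In the first window for index $j$, replace an initial part of this segment by the detour for $V_{i,j}$. These detours are disjoint because their heights are less than $\delta$. In the second window, insert the raised drawing of $K_{i,j}$ in the same way. These drawings are disjoint because $\delta\ge5$. All insertions fit inside their windows.

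We now have disjoint paths with turn words $Y_1,\dots,Y_N$ in a strip $0\le x\le W$, where $W\le22q^2\Lambda$. Path $i$ starts and ends at height $(i-1)\delta$.

**Joining the layers.** Join paths $i$ and $i+1$ by a U-turn at $x=W+1$ for odd $i$, and at $x=-1$ for even $i$. Extend the start of path $1$ to $(-2,0)$. Extend the end of path $N$ to $x=W+2$, descend to $y=0$, and go one unit east. After translation, this is a detour for $X$.

Concatenate it with an $N$-fold wrapped copy of itself. Close the result with three edges, going up, west above the whole drawing, and down. This realizes $S$ with width at most $5000q^3N$ and height at most $1400q^2N$. The bounding box thus contains at most $q^6N^2$ grid points, which bounds all three objectives. ∎

## 6. Unsatisfiable formulas: proof of Proposition 6

Let $\Gamma$ be any grid path with turn word $X$, rotated so that its first edge points east.

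*Layer $i$* is the subpath corresponding to the factor $Y_i$ or $\overline{Y_i}$. We orient it so that it reads $Y_i$. Labels always refer to the original orientation of $\Gamma$.

Each token contributes one copy of $T$ or $Z$ to its layer. The subpath from the first to the last turn of that copy is the token's *core*. A core coming from $T$ is a *tent*. There are at most $qN$ tents.

All horizontal edges of a core with letter $a$ have label $12a$ in an odd layer, and label $12a+2$ in an even layer. In the orientation of their layer, they therefore all point east. In particular, a vertical test line meets each core at most once.

A *connector* is a horizontal edge of $\Gamma$ that belongs to no core. Each token contributes at most $30q$ turns outside its core. Every edge outside the cores is the first edge of $\Gamma$, or follows a turn outside the cores, or follows the last turn of a core. So the number of connectors is at most
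$$1+N(30q^2+2)+qN\le32q^2N.\tag{2}$$

A *probe* is a closed segment of a vertical test line that meets $\Gamma$, meets no connector, and has both endpoints off $\Gamma$. Horizontal core edges with different letters have labels differing by at least $10$. By Lemma 3(a), all cores met by one probe have the same letter. We call it the *letter of the probe*.

### Small area gives few probes

**Lemma 7.** If the bounding-box area of $\Gamma$ is less than $N^3/q^{14}$, then there is a family of at most $2N/q^2$ pairwise disjoint probes that together meet every tent.

*Proof.* As long as some probe meets more than $q^3$ tents not yet met, choose it. This chooses at most $N/q^2$ probes. Let $\mathcal T$ be the set of remaining tents. Then
$$\text{every probe meets at most }q^3\text{ members of }\mathcal T.\tag{3}$$
It suffices to prove $|\mathcal T|\le N/q^2$. We can then add one short probe for each remaining tent and merge intersecting probes, since the union of two intersecting probes is a probe.

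Suppose that $|\mathcal T|>N/q^2$. Put $t=N/q^8$, an integer that is at least $2$. The first $N$ horizontal edges of a tent belong to a staircase ascending to the right. For each tent in $\mathcal T$, divide these edges into $q^8$ groups of $t$ consecutive ones. A group, together with the vertical edges between its members, is a *flight*. There are more than $q^6N$ flights. By (3), a probe meets at most $q^3$ flights.

The *cap* of a flight $F$ is the open region inside the bounding box of $F$ that lies above and to the left of $F$. The number of unit cells in the cap is at least
$$1+2+\dots+(t-1)\ge t^2/4.$$
Call $F$ *blocked* if a connector meets its cap.

Charge each blocked flight $F$ to a lowest connector $e$ meeting its cap. Moving right from any point of the cap, one reaches $F$ on leaving the cap. Since $e$ is disjoint from $F$, the right endpoint of $e$ lies in the cap. So does the point $z_e$ half a unit to the left of that endpoint. By the choice of $e$, the vertical segment from $z_e$ down to $F$ meets no other connector.

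The point $z_e$ depends only on $e$. Hence all flights charged to $e$ are met by a single probe, running from just below $z_e$ to just below the lowest of them. So at most $q^3$ flights are charged to $e$. By (2), at most $32q^5N\le q^6N/2$ flights are blocked, and more than $q^6N/2$ are unblocked.

Now consider the unblocked flights whose caps contain a given unit cell. The vertical segment from the centre of that cell to just below the lowest of these flights is a probe, and it meets all of them. So each cell lies in at most $q^3$ such caps. All caps lie in the bounding box of $\Gamma$, whose area is therefore at least
$$\frac{q^6N}{2}\cdot\frac{t^2}{4}\cdot\frac1{q^3}=\frac{N^3}{8q^{13}}>\frac{N^3}{q^{14}}.$$
This is a contradiction. ∎

### Few probes give few words

**Lemma 8.** If $J$ pairwise disjoint probes together meet every tent, then there is a set of at most $6J$ words such that each $\pi_i$ is matched by one of them.

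*Proof.* In this proof, "probe" means one of the $J$ given probes. Call a probe *terminal* if its letter is $1$ or $2$.

Let $\gamma_i$ be the part of layer $i$ from its last crossing with a probe of letter $1$ to its first crossing with a probe of letter $2$. These crossings exist and lie in the first and last core of the layer. The arcs $\gamma_i$ are pairwise disjoint, and their interiors avoid the terminal probes.

Let $w_i$ list the letters of the probes met along $\gamma_i$, with one letter per crossing, including the two endpoints. Every crossing lies in a core with that letter, and every tent of the layer contributes a crossing. Hence $w_i$ matches $\pi_i$. We bound the number $E$ of distinct words among $w_1,\dots,w_N$.

Work on the sphere, and contract each terminal probe to a point. Contracting finitely many disjoint segments leaves a sphere. Define a plane multigraph $G$ as follows. Its vertices are the contracted probes, the endpoints of the other probes, and the point at infinity. For each distinct word, take one corresponding arc $\gamma_i$ as an edge. Then $G$ has no loops, it has $E$ edges, and its number $V$ of vertices satisfies $3\le V\le2J+1$.

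*Claim. Every cycle formed by two parallel edges of $G$ has a vertex strictly on each side.*

Suppose instead that edges $\gamma_i,\gamma_j$ bound an open disc $\Omega$ containing no vertex. Both are directed from the vertex of letter $1$ to the vertex of letter $2$. So $\Omega$ lies to the left of one, say $\gamma_i$, and to the right of the other.

The endpoints of the nonterminal probes lie outside the closure of $\Omega$. These probes therefore meet the closure in pairwise disjoint chords. The ends of the chords are exactly the crossings of these probes with $\gamma_i\cup\gamma_j$.

At every crossing, the arc is heading east. So $\Omega$ lies immediately above each crossing with $\gamma_i$, and immediately below each crossing with $\gamma_j$. Every chord thus has its lower end on $\gamma_i$ and its upper end on $\gamma_j$. Disjoint chords joining these two sides of a disc occur in the same order along both. Hence $w_i=w_j$, contrary to the choice of the edges. This proves the claim.

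Add noncrossing edges between different components until $G$ is connected. This creates no new cycle. By the claim and $V\ge3$, every face now has a boundary walk of length at least $3$. Euler's formula gives $E\le3V-6\le6J$. ∎

*Proof of Proposition 6.* Suppose the bounding-box area is less than $N^3/q^{14}$. By Lemmas 7 and 8, at most $12N/q^2$ words suffice to match all $N$ patterns. Since $\varphi$ is unsatisfiable, each word matches fewer than $q$ of them. Thus $N\le12N/q$, a contradiction. ∎

This completes the proof of Theorem 1.

## 7. Approximation algorithms: proof of Theorem 2

A *Dyck word* over an opening and a closing symbol is a correctly bracketed word. Its *depth* is its maximum nesting depth.

We use a form of the cycle lemma of Dvoretzky and Motzkin [4]. A cyclic word with $k>0$ more opening than closing symbols consists of $k$ opening symbols separated by possibly empty Dyck words. To find this decomposition, repeatedly match and remove an opening symbol that is immediately followed, cyclically, by a closing symbol.

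### 7.1 Bounding box

Fix the direction of one edge, which fixes all edge directions. Let $H^*$ be the minimum height of a realization with these directions.

**Lemma 9.** One can compute in polynomial time a realization of height at most $29H^*$ and width at most $n/2$.

*Proof.* A horizontal edge has *type $U$* if its turns are $\mathtt{LL}$, and *type $D$* if they are $\mathtt{RR}$. Every turn belongs to exactly one horizontal edge, so there are two more $U$'s than $D$'s.

Deleting the edges of these two types leaves $y$-monotone paths, which we call *strands*. Let $\mu$ be the largest number of vertical edges in a strand. Clearly $\mu\le H^*$.

Write the cyclic word of types as $UA_1UA_2$, where $A_1,A_2$ are Dyck words with opening symbol $U$. Let $d$ be their maximum depth. Every realization has a subpath whose labels vary by $2d$. Lemma 3(c) gives $2d\le12H^*+14$.

We first draw each strand as a single vertical edge. For each Dyck word $A$ of length $a$ and depth at most $j$, we construct a grid path $M_j(A)$ in $[0,a]\times[-j,j]$ from $(a,0)$ to $(0,0)$. It is a point if $A$ is empty. Otherwise it has these properties:

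* Its horizontal edges have the types listed by $A$.
* Its first and last edges point north, and they are its only parts on the lines $x=a$ and $x=0$.
* Every other vertical edge crosses the $x$-axis.

If $A=A'A''$ with both factors nonempty Dyck words, place $M_j(A'')$ immediately to the left of $M_j(A')$. If $A=UA'D$, rotate $M_{j-1}(A')$ by $180^\circ$ and place it so that it runs from $(1,0)$ to $(a-1,0)$. Then prepend and append, respectively,
$$(a,0),(a,j),(1,j),(1,0)\qquad\text{and}\qquad(a-1,0),(a-1,-j),(0,-j),(0,0).$$
Both operations preserve simplicity and the listed properties.

Now take $M_d(A_2)$, together with a copy of $M_d(A_1)$ rotated by $180^\circ$ that runs from $(-|A_1|-1,0)$ to $(-1,0)$. Join the end of $M_d(A_2)$ to the start of the rotated copy through a horizontal edge at height $d+1$. Join the other two ends through a horizontal edge at height $-d-1$. This gives a simple polygon with type word $UA_1UA_2$, all of whose vertical edges cross the $x$-axis.

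To restore the strands, raise all vertices above the $x$-axis by $\mu$, and multiply all $x$-coordinates by $3n$. Vertical edges now have length greater than $\mu$ and are at least $3n$ apart. Replace each by its strand, with the same starting point, the same total height, and unit horizontal edges. Adjust the length of the following horizontal edge accordingly.

Each strand stays within horizontal distance $n$ of the edge it replaces, and it attains its extreme heights only at its endpoints. So the polygon remains simple.

Finally, replace the distinct $x$-coordinates by their ranks. The width is now at most $n/2$, and the height is
$$2d+2+\mu\le13H^*+16\le29H^*.\qquad∎$$

Apply Lemma 9 once for each coordinate direction, and return the drawing with the smaller bounding box. Suppose an optimal bounding box has size $W\times H$. Our output has bounding-box area at most $15n\min(W,H)$. Since $(W+1)(H+1)\ge n$, we have $\max(W,H)\ge\sqrt n/2$. The approximation ratio is therefore at most $30\sqrt n$.

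### 7.2 Perimeter

Write the angle sequence cyclically as $A_1\mathtt LA_2\mathtt LA_3\mathtt LA_4\mathtt L$, where the $A_i$ are Dyck words with opening symbol $\mathtt L$. Let $d$ be their maximum depth.

**A drawing.** For a Dyck word $A$ of length $a$, we construct a grid path $Q(A)$ with turn word $A$ in $[0,a]^2$, from $(0,0)$ to $(a,a)$. It is a point if $A$ is empty. Otherwise its first and last edges point east.

For a concatenation, place the two paths end to end. For $A=\mathtt LA'\mathtt R$, rotate $Q(A')$ counterclockwise by $90^\circ$ and place it in $[1,a-1]^2$. Then prepend and append, respectively,
$$(0,0),(a-1,0),(a-1,1)\qquad\text{and}\qquad(1,a-1),(1,a),(a,a).$$
This adds length $2a$. By induction, $Q(A)$ has length at most $2a$ times the depth of $A$.

For each $i$, start at $(0,-n)$, go one unit east, follow a translate of $Q(A_i)$, continue east to $x=n$, and go north to $(n,0)$. This path has turn word $A_i\mathtt L$. Apart from its endpoints, it lies in one open quadrant. Rotate the $i$-th path counterclockwise about the origin by $(i-1)\cdot90^\circ$. The four paths form a realization of perimeter at most $2dn+8n$.

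**A lower bound.** Put $k=\lfloor d/3\rfloor$. In any realization, consider the subpath for a deepest $A_i$, labelled from $0$. Its labels are nonnegative and reach $3k$ in unit steps. So it contains a subpath with label set $\{0,\dots,k\}$, and another with label set $\{2k,\dots,3k\}$.

By Lemma 3(c), each has height at least $(k-14)/12$. By Lemma 3(d), the perimeter is at least $k(k-14)/144$. It is also at least $n$. The optimum is therefore $\Omega(n+d^2)$, and the approximation ratio is
$$O\!\left(\frac{n(d+1)}{n+d^2}\right)=O(\sqrt n).$$
This completes the proof of Theorem 2. ∎

## 8. Open problems

Assuming P ≠ NP, Theorems 1 and 2 show that the approximation exponent for the bounding box of a polygon is exactly $1/2$. They do not determine the other two exponents. The one for perimeter lies in $[1/4,1/2]$, and the one for area lies in $[1/4,1]$. It also remains open whether an $O(\sqrt n)$-approximation for the bounding box exists for arbitrary planar orthogonal representations.
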